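# Invasion Percolation Finds the Critical Backbone in High Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Invasion percolation on $\mathbb Z^d$ produces a single infinite path from the origin. We compare it with the corresponding path in the incipient infinite cluster. For $d\ge 11$, and for sufficiently spread-out lattices with $d\ge7$, we prove that the laws of the two infinite paths are mutually absolutely continuous. Moreover, the paths can be coupled so that they coincide outside a finite ball. We also show that the path in supercritical percolation conditioned to survive converges to the critical path in total variation, at a polynomial rate. Consequently, invasion from many seeds samples the critical backbone to any desired accuracy, with no knowledge of $p_c$.

**Keywords:** Absolute continuity, backbone, incipient infinite cluster, minimal spanning forest, pond, self-organized criticality.

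## 1 Introduction

Can an algorithm that does not know the critical point produce a critical path?

The critical object here is the *incipient infinite cluster* (IIC) of Kesten [K]. It is obtained by conditioning $p$-percolation to connect the origin to infinity and letting $p\downarrow p_c$. This construction requires exact tuning of a parameter, and it conditions on an event of vanishing probability.

Invasion percolation [WW] requires neither. Give the edges independent uniform labels in $[0,1]$. Grow a tree from the origin by repeatedly adding the edge of least label that leads to a new vertex. The tree contains one infinite path $\gamma$, its *backbone*, which is also the ray from the origin in the minimal spanning forest [LPS]. The accepted labels have limit superior $p_c$ [CCN, HPS], which makes invasion a basic example of self-organized criticality.

The invaded cluster is nevertheless different from the IIC. On regular trees and in the plane the two look alike locally, far from the origin, but their laws are mutually singular [AGHS, J, DSV]. Michelen, Pemantle and Rosenberg [MPR] proposed comparing only the paths. They proved that on a Galton–Watson tree the invasion backbone is absolutely continuous with respect to the IIC backbone, under a condition on the offspring law. Their argument depends on the independence of disjoint subtrees.

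We carry out this comparison on the lattice. Throughout, the graph is $\mathbb Z^d$ with $d>6$, with nearest-neighbour edges or with edges between all points at $\ell^\infty$-distance at most some fixed range. We assume
$$\mathbf P_{p_c}(0\leftrightarrow y)\asymp(1+|y|)^{2-d}.\tag{MF}$$
This is a theorem for the nearest-neighbour lattice when $d\ge11$ [H, FH], and for every $d\ge7$ when the range is large [HHS].

Under (MF) the IIC exists [HJ, CCHS]. Give its edges independent uniform labels and run invasion inside it. This selects an infinite path through all the pivotal edges of the IIC; the labels only decide the route between consecutive pivotal edges. Let $\mu$ be the law of this path, and let $\nu$ be the law of the backbone $\gamma$ of invasion percolation on $\mathbb Z^d$.

**Theorem 1.1.** *Assume $d>6$ and (MF). Then $\nu\ll\mu$ and $\mu\ll\nu$. Furthermore, there is a coupling of $\nu$ and $\mu$ in which the two paths almost surely coincide outside a finite ball.*

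In particular, the two paths have exactly the same almost sure properties.

Call an edge $p$-open if its label is at most $p$. Let $\mu_p$ be the law of $\gamma$ given that the origin lies in an infinite $p$-open cluster. Write $\|\cdot\|$ for the total variation norm.

**Theorem 1.2.** *Under the same assumptions there are $c,C>0$ such that $\|\mu_p-\mu\|\le C(p-p_c)^c$ for all $p>p_c$.*

This estimate concerns the entire infinite path, including its part beyond the correlation length. It gives the following answer to the opening question.

**Corollary 1.3.** *Take $k$ disjoint copies of the lattice with independent labels, and run a single invasion from the set of $k$ origins. Exactly one copy is invaded forever. The law of the backbone in that copy is within $Ck^{-c}$ of $\mu$ in total variation.*

Two earlier lattice results are closest to ours. Chatterjee, Chinmay, Hanson and Sosoe [CCHS] proved weak convergence to the IIC under very general conditionings, and we use their theorem as an input. Bai, Gu and Peres [BGP] recently determined, up to constants, the two-point functions of invasion percolation and of the minimal spanning forest under (MF). They deduced that the forest is disconnected. Neither result compares the laws of the infinite paths, and we know of no earlier comparison of this kind on a lattice. We prove nothing about $d\le6$.

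The proof has three parts. First we stop the invasion when it reaches the infinite $p$-cluster, and continue it by an IIC that avoids the invaded set. The resulting path is absolutely continuous with respect to $\mu$, so it suffices to show that its law is Cauchy as $p\downarrow p_c$.

Next we show that the chance of escaping to infinity depends very little on the distant part of the invaded set. This requires control of finite supercritical clusters, which we obtain from a supermartingale built out of IIC escape probabilities.

Finally we cut the backbone into blocks that are shorter than the correlation length by a factor $\zeta$ in the intrinsic metric. The supercritical and critical laws of one block are at Hellinger distance $O(\zeta)$. A spectral gap shows that these distances add in squares, and there are only about $1/\zeta$ blocks per scale. Summing squared discrepancies along the backbone is also the idea behind the relative entropy criterion of [MPR].

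Section 2 constructs the measures and reduces the problem to one estimate. Section 3 treats survival in the presence of an explored set, and Section 4 analyzes the blocks. Section 5 completes the proofs. A short table of notation follows the references.

## 2 Construction and preliminary results

### 2.1 Bernoulli percolation

Let $U_e$ denote the labels, and write $\leftrightarrow_p$ for connection by $p$-open edges. Put $\varepsilon=p-p_c$, $\theta(p)=\mathbf P(0\leftrightarrow_p\infty)$ and $\tau_p(y)=\mathbf P(0\leftrightarrow_p y)$. Constants $c,C$ depend only on the graph. Unless stated otherwise, $\varepsilon$ is small.

Let $|\cdot|$ be the sup norm, $B(y,s)$ the box of radius $s$ about $y$, and $B_s=B(0,s)$. The boundary of a box consists of its vertices that have a neighbour outside. Put $k_j(y)=(1+|y|)^{j-d}$, so that $k_i*k_j\le Ck_{i+j}$ when $i+j<d$.

"Off $A$" means in the graph with the vertices of $A$ deleted. A *state* is a pair $x=(A,v)$ with $A$ finite and $v\notin A$. Let $K_p(x)$ be the $p$-cluster of $v$ off $A$, and let $\theta_p(x)$ be the probability that it is infinite. Connection probabilities off $A$ from a vertex of $A$ are zero.

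We use the Harris and BK inequalities, and Reimer's extension [R] of the latter to arbitrary events. The following consequences of (MF) are known [BA, KN2, AN]. If $S$ is the $(p_c-\eta)$-cluster of the origin, then
$$\theta(p)\asymp\varepsilon,\qquad \mathbf P(0\leftrightarrow_{p_c}\partial B_R)\le CR^{-2},\qquad \mathbf E|S|^j\le C^jj!\,\eta^{1-2j}.\tag{2.1}$$
Also, in every subgraph, the $p_c$-cluster of a vertex reaches intrinsic distance $\ell$ with probability at most $C/\ell$ [KN1].

Fix $\ell=\lceil1/\varepsilon\rceil$, and call a $p$-open path *short* if its length is at most $2\ell$. Given the $p$-configuration, a specified short path is $(p_c-\varepsilon)$-open with probability at least $c$. Hence the probability $\hat\tau(y)$ of a short path from $0$ to $y$ satisfies
$$\hat\tau\le Ck_2,\qquad \sum_y\hat\tau(y)\le C/\varepsilon.$$
Applying the same reasoning to a geodesic shows that, in every subgraph, a $p$-cluster reaches intrinsic distance $\ell$ with probability at most $C\varepsilon$. Thus $\mathbf P(|K_p(x)|\ge m)\le C\varepsilon+C/(\varepsilon m)$. By monotonicity in $p$,
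$$\mathbf P(|K_p(x)|\ge m)\le C(\varepsilon+m^{-1/2})\qquad(p_c\le p\le1).\tag{2.2}$$

We need three further bounds. The first is
$$\mathbf P(y\leftrightarrow_p\infty,\ z\leftrightarrow_p\infty)\le C\varepsilon k_4(y-z)+C\varepsilon^2.\tag{2.3}$$
Indeed, if a short path joins $y$ and $z$, an infinite path leaves it disjointly, and BK gives the first term. Otherwise the two intrinsic balls of radius $\ell$ are disjoint. Exploring them in turn gives the second term.

For the second, the tree-graph inequality [AN] and $k_6(y)\le(1+|y|)^{-1}$ give
$$\mathbf E\sum_{y,z\in S}k_4(y-z)\le C\eta^{-1}\sum_y\tau_{p_c-\eta}(y)k_6(y)\le C\eta^{-3/2}.\tag{2.4}$$
In the last step we split the sum at $|y|=\eta^{-1/2}$.

The third is that, for every finite set $D$,
$$\mathbf P\big(|K_{p_c}(x)\cap D|> t\,\|k_4*\mathbf 1_D\|_\infty\big)\le Ce^{-ct}.\tag{2.5}$$
This is the argument of [A]. The $j$th moment of $|K_{p_c}(x)\cap D|$ is bounded by at most $2^jj!$ tree diagrams. Removing a leaf from a diagram costs a factor $C\|k_4*\mathbf 1_D\|_\infty$, because
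$$k_2(a-z)k_2(z-b)\le Ck_2(a-b)\big(k_2(a-z)+k_2(z-b)\big).$$

### 2.2 The incipient infinite cluster

Theorems 1.1 and 1.2 of [CCHS] give a measure $Q$ on configurations with two properties.

- It is the weak limit of $p$-percolation conditioned on $0\leftrightarrow\infty$, as $p\downarrow p_c$.
- It is the weak limit of $p_c$-percolation conditioned on $\{0\leftrightarrow V_t\text{ off }D_t\}$, as $t\to\infty$. Here $V_t,D_t$ are any sets disjoint from $B_t$ for which the connection is possible.

Let $Q_v$ be its translate rooted at $v$, and define
$$W(A,v)=Q_v(v\leftrightarrow\infty\text{ off }A).$$
For a finite set $\alpha$ we abbreviate the state $(\alpha,0)$ to $\alpha$.

**Lemma 2.1.** *(i) The convergence as $p\downarrow p_c$ holds on the algebra generated by the cylinder events and the events $\{y\leftrightarrow\infty\text{ off }D\}$ with $D$ finite. In particular $\theta_p(x)/\theta(p)\to W(x)$.*

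*(ii) Fix a finite $\alpha\not\ni0$. As $t\to\infty$, uniformly over $V,D$ disjoint from $B_t$ for which the conditioning is possible,*
$$\mathbf P(0\leftrightarrow_{p_c}V\text{ off }D\cup\alpha\mid 0\leftrightarrow_{p_c}V\text{ off }D)\to W(\alpha).$$

*Proof.* (i) The cylinder events $\{y\leftrightarrow\partial B_R\text{ off }D\}$ decrease to $\{y\leftrightarrow\infty\text{ off }D\}$. Suppose the former holds, the latter fails, and $0\leftrightarrow\infty$. Then an infinite path from $D\cup\{0\}$ is disjoint from an arm from $y$ to $\partial B_R$. The conditional probability of this is at most $(|D|+1)\mathbf P(y\leftrightarrow_p\partial B_R)$. Let $p\downarrow p_c$ and then $R\to\infty$.

(ii) Approximate by $\{0\leftrightarrow\partial B_R\text{ off }\alpha\}$. By BK, the unconditional error is at most $CR^{-2}\sum_{a\in\alpha}\mathbf P(a\leftrightarrow_{p_c} V\text{ off }D)$. By Harris, the sum is at most $C_\alpha\mathbf P(0\leftrightarrow_{p_c} V\text{ off }D)$. ∎

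We record three consequences of (i).

First, let $D$ be finite and $y\in D$. Apply BK at the last exit from $D$, divide by $\theta(p)$, and let $p\downarrow p_c$. This gives
$$1\le C\sum_{u\in D,\ w\notin D,\ w\sim u}k_2(y-u)\,W(D,w).\tag{2.6}$$

Second, let $K\ni v$ be a finite connected subgraph off $A$. Let $e=(u,w)$ be an edge with $u\in K$ and $w\notin A\cup K$. Let $F$ be the event that $e$ is open, that $K$ is the cluster of $v$ off $A$ when $e$ is removed, and that $w\leftrightarrow\infty$ off $A\cup K$. Then
$$Q_v(F)=\frac{p_c}{1-p_c}\,\mathbf P\big(K_{p_c}(A,v)=K\big)\,W(A\cup K,w).\tag{2.7}$$
Given $F$, the configuration off $A\cup K$ has its $Q_w$-law conditioned on $w\leftrightarrow\infty$ off $A\cup K$. Both statements are limits of the corresponding statements for $p>p_c$, where they follow from independence.

To state the third, write $\Gamma_{v,u}$ for the path from $v$ to $u$ in the minimal spanning tree of a finite labelled cluster. It minimizes the largest label among paths with its endpoints, and so does each of its subpaths. It depends only on the labelled union of the simple paths from $v$ to $u$.

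Under $Q_v$, label the open edges independently and uniformly in $[0,p_c]$. On the event $v\leftrightarrow\infty$ off $A$, this connection has infinitely many pivotal edges. This standard fact also follows from (2.7) and the mass estimate in Lemma 4.1. The paths $\Gamma_{v,u}$ to successive pivotal edges increase to a ray.

Let $M(A,v)$ be the distribution of this ray on that event. It is a measure of mass $W(A,v)$. Put $\mu^x=M(x)/W(x)$, so that $\mu=M(\emptyset,0)$.

By BK and Lemma 2.1(i), the $Q_v$-probability that some infinite simple open path from $v$ visits $a$ is at most $\tau_{p_c}(v-a)$. (Allow finitely many paths from $v$ to $a$ at first, then increase their number.) This gives the third consequence:
$$\|M(A,v)-M(A',v)\|\le C\sum_{a\in A\setminus A'}k_2(v-a)\qquad(A'\subset A).\tag{2.8}$$
In particular $W(A,y)>0$ when $y$ is far from $A$. By Harris, $W(x)>0$ whenever $\theta_p(x)>0$.

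### 2.3 Invasion percolation

A *kernel* assigns to each state $x=(A,v)$ a measure on pairs $(\Gamma,x')$, where $\Gamma$ is a finite path from $v$ to the vertex of the state $x'$. Kernels are composed by concatenating paths. They act on functions of the state by integration. They act on families of measures on rays, such as $M$, by also prepending $\Gamma$.

The *pond kernel* $\Pi_p$ is defined, with $K=K_p(x)$, by
$$\int F\,d\Pi_p(x)=\frac1{1-p}\,\mathbf E\Big[\mathbf 1_{|K|<\infty}\sum_{u\in K}\ \sum_{w\sim u,\ w\notin A\cup K}F\big(\Gamma_{v,u}w,\ (A\cup K,w)\big)\Big].\tag{2.9}$$

For $p>p_c$ the invasion almost surely reaches the infinite $p$-cluster [HPS]. Let $v_p$ be the first vertex it takes there, and $A_p$ the set invaded before $v_p$. Put $X_p=(A_p,v_p)$, and let $\Gamma_p$ be the path from $0$ to $v_p$ in the invasion tree. Afterwards the invasion uses only $p$-open edges, and it is the invasion from $v_p$ off $A_p$. Since $\theta(p_c)=0$, the paths $\Gamma_p$ increase to $\gamma$ as $p\downarrow p_c$.

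Before reaching $v_p$, the invasion exhausts finite $p$-clusters one after another. Call the moments at which it starts a new $p$-cluster the *entries* at level $p$. The *history* at an entry consists of the previously invaded set $A$ and the labels of the edges touching it. Given this history, the labels off $A$ are independent and uniform.

Let $H_p$ be the history at the last entry. Given $H_p$, the labels off $A_p$ are independent uniforms conditioned on $K_p(X_p)$ being infinite.

Suppose $X_t=x$. The probability that $X_s=x$ for a given $s<t$ is $\theta_s(x)/\theta_t(x)$. The next change occurs through an edge $(u,w)$ of label $s$ exactly when, with this edge removed, the $s$-cluster $K$ of $v$ off $A$ is finite and contains $u$, and $w\leftrightarrow_s\infty$ off $A\cup K$. The cluster $K$ is called a *pond*. It follows that, as $s$ decreases, $(\Gamma_s,X_s)$ is a Markov jump process with jump intensity
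$$\frac{\theta_s(x')}{\theta_s(x)}\,\Pi_s(x;d\Gamma,dx')\,ds.\tag{2.10}$$

### 2.4 A criterion for equivalence

Fix $p_0\in(p_c,1]$ and put $\mathbf P_0=\mathbf P(\,\cdot\mid0\leftrightarrow_{p_0}\infty)$. Under $\mathbf P_0$ no invaded label exceeds $p_0$. For $p\le p_0$ define the hybrid law
$$\nu_p=\mathbf E_0\big[\Gamma_p\,\mu^{X_p}\big].$$
This is the law of $\Gamma_p$ followed by an IIC backbone that avoids $A_p$.

**Lemma 2.2.** *Suppose that, with constants independent of $p_0$,*
$$\|\nu_p-\nu_q\|\le C\varepsilon^c\qquad\text{whenever }p\le q\le\min(p_0,\,p_c+2\varepsilon).\tag{2.11}$$
*Then Theorem 1.2 holds, and $\nu$ and $\mu$ are mutually absolutely continuous.*

*Proof.* Summing over dyadic values of $\varepsilon$ shows that $\nu_p$ converges in total variation. Since $\Gamma_p\uparrow\gamma$, the limit is $\mu_{p_0}$. Thus $\|\nu_p-\mu_{p_0}\|\le C\varepsilon^c$. Taking $p=p_0$, where $\nu_p=\mu$, proves Theorem 1.2. Each $\mu_p$ is absolutely continuous with respect to $\nu$, so their limit $\mu$ is too.

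Now take $p_0=1$, so that $\mu_{p_0}=\nu$. Consider a possible value $(\Gamma,(A,v))$ of $(\Gamma_p,X_p)$ with $A\ne\emptyset$. Choose a spanning tree of $A$ containing all of $\Gamma$ except its last edge. Applying (2.7) to this tree and that edge shows that $\mu$ dominates a positive multiple of $\Gamma M(A,v)$. There are countably many possible values, so $\nu_p\ll\mu$. Hence $\nu\ll\mu$. ∎

## 3 Survival function conditioned on the past

Fix
$$\delta=\frac1{100d^2},\qquad \iota=\frac\delta{100},\qquad n=\lfloor\varepsilon^{-2-\delta}\rfloor,\qquad r=\lceil\varepsilon^{-4\delta}\rceil.$$
We write $a\lessapprox b$ if $a\le Cb\log^C(1/\varepsilon)$. A quantity is *negligible* if it is $O(\varepsilon^j)$ for every $j$.

A set $A$ is *$b$-thin* if $|A\cap B(z,s)|\le bs^4$ for all $z$ and all $s\ge1$. Since $d\ge7$, such a set satisfies
$$\sum_{a\in A,\ |a-y|\ge s}k_2(y-a)\le\frac{Cb}{1+s}\qquad\text{for all }y\text{ and }s\ge0.\tag{3.1}$$
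A set is *$t$-tame* if it has at most $tn$ points and is $t\varepsilon^{-2\delta}$-thin. The parameters $t$ add under unions. We say *tame* for $1$-tame and *admissible* for $2\varepsilon^{-\delta}$-tame.

Capacity is used in [BGP] to bound the set invaded before the infinite cluster is reached. We follow that idea, but obtain the bound from a supermartingale.

Consider a sequence of clusters $K_i=K_p(D_{i-1},z_i)$, with $D_i=D_{i-1}\cup K_i$ and $D_0$ finite. The vertex $z_i$, or the decision to stop, may depend on the labels of edges touching $D_{i-1}$. We always stop at the first infinite cluster. Put $Z=\sum_i|K_i|$ and
$$Y=\sum_{i:\,|K_i|<\infty}\ \sum_{u\in K_i,\ w\sim u}W(D_i,w).$$

**Lemma 3.1.** *For all $t>0$ and $m\ge1$,*
$$\mathbf P(Y>t)\le \frac{C\,\mathbf E[Z\wedge m]}t+e^{-\varepsilon^2m/16}.$$

*Proof.* Fix $q\in(p_c,p_c+\varepsilon/2]$. Explore the clusters one edge at a time. At step $j$ we test whether an edge $e_j=(u_j,w_j)$ from the current cluster to an undiscovered vertex is $p$-open. Let $\mathcal F_{j-1}$ be the information available before this test.

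Let $\theta(q)\Phi$ be the probability that the current cluster would be infinite if the untested edges were open independently with probability $q$. Step $j$ changes $\Phi$ by $(\mathbf 1\{U_{e_j}\le p\}-q)\Delta_j$, where
$$\Delta_j=\frac{1}{\theta(q)}\,\mathbf E\big[\mathbf 1_{|K'|<\infty}\,\theta_q(D_{i-1}\cup K',w_j)\ \big|\ \mathcal F_{j-1}\big]\in[0,1].$$
Here $i$ is the index of the current cluster, and $K'$ is that cluster completed at parameter $q$ with $e_j$ closed. From $e^{-z}\le1-z+z^2$ for $|z|\le1$ we get
$$\mathbf E\Big[\exp\Big(-\tfrac\varepsilon4(\mathbf 1\{U_{e_j}\le p\}-q)\Delta_j\Big)\Bigm|\mathcal F_{j-1}\Big]\le1-\frac{\varepsilon^2\Delta_j}8+\frac{\varepsilon^2\Delta_j^2}{16}\le e^{-\varepsilon^2\Delta_j/16}.$$
Starting a new cluster only increases $\Phi$. So, with $\Sigma_j=\Delta_1+\dots+\Delta_j$, the process $\exp(-\varepsilon\Phi/4+\varepsilon^2\Sigma_j/16)$ is a supermartingale started at or below $1$.

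Whenever a finite cluster has been completed, $\Phi=0$. By the maximal inequality, $\Sigma_j\le m$ at all such times, except with probability $e^{-\varepsilon^2m/16}$.

Put $Y_j=\mathbf 1_{|K_i|<\infty}\,\theta_q(D_i,w_j)/\theta(q)$. This vanishes if $e_j$ is open. If $e_j$ is closed, then $K_i$ stochastically contains $K'$. Hence $\mathbf E[Y_j\mid\mathcal F_{j-1}]\le\Delta_j$. Since $\Sigma_j$ is $\mathcal F_{j-1}$-measurable,
$$\mathbf E\sum_jY_j\mathbf 1_{\Sigma_j\le m}\le\mathbf E\sum_j\Delta_j\mathbf 1_{\Sigma_j\le m}\le C\,\mathbf E[Z\wedge m].$$
Markov's inequality proves the claim with $\sum_jY_j$ in place of $Y$. Let $q\downarrow p_c$, using Lemma 2.1 and Fatou's lemma. ∎

In the next lemma an *exploration* of $K_p(x)$ discovers vertices one at a time and examines only edges at discovered vertices. It may use the states of those edges and the ratios $U_e/p$ of the open ones. Invasion of the cluster is an example.

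**Lemma 3.2.** *Let $J$ consist of the first $n$ vertices found by an exploration of $K_p(A,v)$, or all of them if there are fewer. Except with negligible probability:*

1. *$J$ is $\varepsilon^{-3\delta/2}$-thin.*
2. *$\|k_2*\mathbf 1_J\|_\infty\lessapprox1$.*
3. *If $A$ is admissible, at most $n/2$ points of $J$ lie within distance $r$ of $A$.*

*Proof.* We use a standard change of measure along an exploration; compare [DM]. At most $Cn$ edges are examined. Each multiplies the second moment of the likelihood ratio between parameters $p$ and $p_c$ by at most $1+C\varepsilon^2$. So for any event $F$ determined by $J$,
$$\mathbf P_p(F)\le e^{C\varepsilon^{-\delta}}\,\mathbf P_{p_c}(F)^{1/2}.\tag{3.2}$$
For $D=B(z,s)$ we have $\|k_4*\mathbf 1_D\|_\infty\le Cs^4$. Assertion 1 follows from (2.5), (3.2) and a union bound over polynomially many boxes.

For assertion 3, let $D$ be the $r$-neighbourhood of $A$. Use thinness up to radius $|A|^{1/4}$, and $k_4(y)\le(1+|y|)^{-3}$ beyond it. This gives
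$$\|k_4*\mathbf 1_D\|_\infty\le Cr^d\|k_4*\mathbf 1_A\|_\infty\le Cr^d\varepsilon^{-3\delta}|A|^{1/4}\le\varepsilon^{-1}.$$
Apply (2.5) and (3.2) again.

For assertion 2, by (3.1) it suffices to bound the contribution of $J\cap B(z,r)$ to $k_2*\mathbf 1_J(z)$, for polynomially many $z$. In the box $B=B(z,\varepsilon^{-1/d})$, the $p$-configuration has bounded density with respect to the critical one.

At $p_c$, the probability of a connection from $B(z,r)$ to $\partial B$ is at most $Cr^d\varepsilon^{2/d}\le1/2$. By BK, at most $\log^2(1/\varepsilon)$ clusters of $B$ make this connection, except with negligible probability. By (2.5), with a negligible exception, every cluster of $B$ is $\log^2(1/\varepsilon)$-thin. The set $J\cap B(z,r)$ is covered by these crossing clusters and the cluster of $v$ in $B$. Apply (3.1) to each. ∎

**Proposition 3.3.** *If $A$ is admissible, then $\mathbf P(K_p(A,v)\text{ is finite and not tame})\lessapprox\varepsilon^{1+\delta}$.*

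*Proof.* Assume the conclusions of Lemma 3.2. A finite cluster $K$ that is not tame then has more than $n$ vertices. By (3.1), at least $n/2$ points $y\in J$ have $k_2*\mathbf 1_A(y)\le C\varepsilon^\delta$.

For these $y$, apply (2.6) with $D=A\cup K$. The terms with $u\in A$ contribute at most $1/2$. Summing over $y$ gives $n/4\le C\|k_2*\mathbf 1_J\|_\infty Y$, where $Y$ is as in Lemma 3.1 for the single cluster $K$. Thus $n\lessapprox Y$.

Apply Lemma 3.1 with $m=\varepsilon^{-2}\log^2(1/\varepsilon)$. By (2.2), $\mathbf E[Z\wedge m]\lessapprox\varepsilon^{-1}$. So the probability is $\lessapprox1/(\varepsilon n)$. ∎

**Lemma 3.4.** *Let $K=K_p(A,v)$ for an arbitrary state, with intrinsic distance $d_K$. If $D$ is $C\varepsilon^{-3\delta}$-thin, then*
$$\mathbf E\big[\#\{y\in D\cap K:d_K(v,y)>\ell\};\ |K|\le n\big]\le C\varepsilon^{1/(2d)}.$$

*Proof.* Take a geodesic to such a point $y$. Among its last $\ell$ vertices, at least $\ell/2$ vertices $z$ have $|z-y|\ge c\ell^{1/d}$. For each of them, the event $\{z\in K,\ |K|\le n\}$ is witnessed by the geodesic up to $z$ and the closed boundary of $K$. It therefore occurs disjointly from a short path from $z$ to $y$. By Reimer's inequality, (2.2) and (3.1), the expectation is at most
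$$\frac C\ell\sum_z\mathbf P(z\in K,\,|K|\le n)\sum_{y\in D,\ |y-z|\ge c\ell^{1/d}}k_2(y-z)\le C\varepsilon\cdot\varepsilon n\cdot\varepsilon^{1/d-3\delta}.\qquad∎$$

The *local state* of $x=(A,v)$ is $\sigma(x)=(A-v)\cap B_r$.

**Proposition 3.5.** *If $A$ is admissible, then $0\le\theta_p(\sigma(x))-\theta_p(x)\lessapprox\varepsilon^{1+\delta}$. Also, $M(x)$ is within $C\varepsilon^\delta$ of the translate of $M(\sigma(x))$ by $v$.*

*Proof.* The second assertion follows from (2.8) and (3.1).

For the first, let $K=K_p(x)$, and let $D$ be the set of neighbours of $A\setminus B(v,r)$. Suppose that $K$ is finite but $v\leftrightarrow_p\infty$ off $A\cap B(v,r)$. Then some neighbour of $K\cap D$ is connected to infinity off $K$. Given $K$, this has probability at most $C\theta(p)|K\cap D|$. So the difference is at most
$$\mathbf P(n<|K|<\infty)+C\varepsilon\,\mathbf E\big[|K\cap D|;\,|K|\le n\big].$$
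Points of $D$ reached by short paths contribute at most $C\varepsilon^{-3\delta}/r\le C\varepsilon^\delta$ to the expectation. Proposition 3.3 and Lemma 3.4 bound the remaining terms. ∎

We finish by showing that the invasion itself produces tame sets. Put $\Lambda=\varepsilon^{-\iota/2}$. Call a history *good* if it has both of the following properties.

- Its invaded set is $\varepsilon^{-7\delta/4}$-thin.
- Each edge of label $p_c+t>p$ accepted so far, including the edge of the current entry, was accepted within the first $\Lambda t^{-2}$ steps.

**Proposition 3.6.** *Uniformly in $p_0\ge p$, we have $\mathbf P_0(H_p\text{ is not good})\le C\varepsilon^c$.*

*Proof.* Let $t$ be small, with $s=p_c+t\le p_0$, and put $q=\min(p_c+2t,p_0)$. We claim that, with $\mathbf P_0$-probability at least $1-Ct^{\iota/16}$,
$$|A_s|\le t^{-3},\qquad |A_s\setminus A_q|\le t^{-2-\iota/4},\qquad A_s\setminus A_q\text{ is }t^{-3\delta/2}\text{-thin}.\tag{3.3}$$
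In proving this, "$\lessapprox$" and "negligible" refer to $t$. Since $\theta(p_0)\ge ct$, negligible events stay negligible under $\mathbf P_0$.

Apply Lemma 3.1 to the $s$-clusters entered by the invasion, stopping if a label above $p_0$ is required. Then $Z\le|K_{p_0}(\emptyset,0)|$. With $m=t^{-2}\log^2(1/t)$, (2.2) gives $\mathbf E[Z\wedge m]\lessapprox\theta(p_0)t^{-2}$. So $Y\le t^{-2-\iota/8}$ except with $\mathbf P_0$-probability $\lessapprox t^{\iota/8}$.

Since $W(D,w)$ decreases in $D$, summing (2.6) with $D=A_s$ gives
$$|J|\le C\|k_2*\mathbf 1_J\|_\infty\,Y\qquad\text{for every }J\subset A_s.\tag{3.4}$$
Every set satisfies $\|k_2*\mathbf 1_J\|_\infty\le C|J|^{2/d}$. Hence $|A_s|\le CY^{d/(d-2)}\le t^{-3}$.

It follows that $X_q$ is one of the first $t^{-3}+1$ entries at level $q$. Apply Lemma 3.2 at level $q$ to each of these entries, and take a union bound. The set $A_s\setminus A_q$ is an initial segment of the invasion of $K_q(X_q)$. If it had more than $t^{-2-\iota/4}$ points, then (3.4) for its first $\lceil t^{-2-\iota/4}\rceil$ points would give $t^{-2-\iota/4}\lessapprox Y$, a contradiction. Its thinness now follows from Lemma 3.2. This proves (3.3).

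Use (3.3) for all $t=2^i\varepsilon\le\Lambda^{-1/4}$; note that $A_s$ is empty when $s\ge p_0$. The total failure probability is at most $C\varepsilon^c$. Summing the increments gives, for each such $t$,
$$|A_{p_c+t}|\le8\Lambda^{3/4}+Ct^{-2-\iota/4}\le\Lambda t^{-2}/4.$$
It also shows that $A_p$ is $C\varepsilon^{-3\delta/2}$-thin. For larger $t$, monotonicity gives $|A_{p_c+t}|\le8\Lambda^{3/4}\le\Lambda$. An edge of label above $s$ can be accepted only in the first $|A_s|$ steps, so $H_p$ is good. ∎

## 4 Blocks on the backbone

Put
$$\zeta=\varepsilon^{\delta/5},\qquad\eta=\varepsilon/\zeta,\qquad N=\lfloor\zeta^{-6/5}\rfloor,\qquad\xi=\varepsilon^{\delta/2}.$$
Note that $N\xi\le\zeta$ and $\eta^{1/2}\le\xi$.

Call an edge *light* if its label is at most $p_-:=p_c-\eta$, and *heavy* otherwise. For a state $x$, let $S=K_{p_-}(x)$ be its light cluster. In this section $q$ denotes either $p_c$ or $p$.

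### 4.1 The block kernel

With $K=K_q(x)$, define
$$\int F\,d\mathsf B_q(x)=\frac{q-p_-}{1-q}\,\mathbf E\Big[\mathbf 1_{|K|<\infty}\sum_{u\in S}\ \sum_{w\sim u,\ w\notin A\cup K}F\big(\Gamma_{v,u}w,\ (A\cup K,w)\big)\Big].$$
The prefactor turns the $q$-closed edge $(u,w)$ into a heavy $q$-open edge. Thus a block is a light path followed by a heavy pivotal edge. The path $\Gamma_{v,u}$ is determined by the labelled cluster $S$. Let $\tilde{\mathsf B}_q$ be the part of $\mathsf B_q$ on which $K$ is tame.

**Lemma 4.1.** *For every state $x$,*
$$0\le\theta_p(x)-\mathsf B_p\theta_p(x)\le C\varepsilon(\eta^{1/2}+\varepsilon/\eta),\qquad\|M(x)-\mathsf B_{p_c}M(x)\|\le C\eta^{1/2}.$$

*Proof.* Call a $p$-open edge $(u,w)$ with $u\in S$ an *exit* if $w\leftrightarrow_p\infty$ off $A\cup S$. The cluster $K_p(x)$ is infinite if and only if there is an exit. There is exactly one exit if and only if some edge leaving $S$ is open and pivotal. This last event has probability $\mathsf B_p\theta_p(x)$.

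So the first difference is the probability of at least two exits. Given $S$, its boundary edges are independently $p$-open with probability at most $C\eta$. By (2.3), (2.4) and (2.1), two exits have probability at most
$$C\eta^2\,\mathbf E\sum_{y,z\in S}\big(\varepsilon k_4(y-z)+\varepsilon^2\big)\le C\varepsilon\eta^{1/2}+C\varepsilon^2/\eta.$$

This computation used only $\varepsilon\le\eta$. Keep $\eta$ fixed, divide by $\theta(p)$, and let $p\downarrow p_c$. Dominated convergence gives $W(x)-\mathsf B_{p_c}W(x)\le C\eta^{1/2}$.

By (2.7), $\mathsf B_{p_c}M(x)$ is the part of $M(x)$ on which some edge leaving the light cluster is open and pivotal. The norm of the difference therefore equals the difference of the masses. ∎

### 4.2 Localization

The *trace* of a block $(\Gamma,x')$ from $x=(A,v)$ is $(\Gamma-v,\sigma(x'))$. Let $\mathcal X$ be the finite collection of $\varepsilon^{-\delta}$-tame subsets of $B_r\setminus\{0\}$. For $\alpha\in\mathcal X$, let $S$ be the light cluster of the state $\alpha$, put $\sigma_w=(S-w)\cap B_r$, and define
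$$\int F\,d\mathsf L_q(\alpha)=\frac{q-p_-}{1-q}\,\mathbf E\Big[\mathbf 1_{|K_q(\alpha)|<\infty}\sum_{u\in S}\ \sum_{w\sim u,\ \sigma_w\in\mathcal X}F(\Gamma_{0,u}w,\ \sigma_w)\Big].$$
By (2.1), the measures $\mathsf L_q(\alpha)$ and $\mathsf B_q(x)$ have mass at most $C$.

**Lemma 4.2.** *Suppose $A$ is $\varepsilon^{-\delta}$-tame. Then $\mathsf B_q(x)-\tilde{\mathsf B}_q(x)$ has mass at most $C\xi$. The distribution of the trace under $\tilde{\mathsf B}_q(x)$ is within $C\xi$ of $\mathsf L_q(\sigma(x))$.*

*Proof.* Put $A'=A\cap B(v,r)$ and $R=r^{2d}$. Consider the measure
$$\eta\sum_{(u,w)}\mathbf P(\,\cdot\,;\ v\leftrightarrow_{p_-}u\text{ in }\mathbb Z^d)$$
on pairs consisting of a labelling and an oriented edge. Its mass is at most $C$. We show that each of the following five exceptional sets has mass $O(\xi)$.

*(a) Some simple light path from $v$ to $u$ meets $A\setminus A'$.* By BK and (3.1), the mass is at most $C\sum_{a\in A\setminus A'}k_2(v-a)\le C\varepsilon^\delta$.

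*(b) $K_q(A,v)$ is finite, and either it is not tame or $K_q(A',v)$ is infinite.* This event has probability at most $C\varepsilon\xi$. For $q=p$ use Propositions 3.3 and 3.5, and for $q=p_c$ use (2.2) and (2.5). By (2.1), apart from a negligible contribution there are $\lessapprox\eta^{-2}$ choices of edge. The mass is therefore $\lessapprox\zeta\xi$.

*(c) $B(w,R)$ meets $A$.* The mass is at most $C\eta R^d\|k_2*\mathbf 1_A\|_\infty\le C\eta R^d\varepsilon^{-3\delta}\le C\xi$.

*(d) Some edge of $B(w,R)$ has label in $(p_-,p]$.* Conditioning on the light edges bounds the mass by $C\eta R^d$.

*(e) A light cluster of $B(w,R)$, other than that of $u$, joins $B(w,r)$ to $\partial B(w,R)$.* In that cluster choose an arm from $B(w,r)$ to $\partial B(w,\sqrt R)$. Also choose a simple light path from $v$ to $u$.

If the two are disjoint, BK and (2.1) bound the mass by $Cr^d/R$. Otherwise the path visits $B(w,\sqrt R)$, then $\partial B(w,R)$, and then $u$. By BK this has mass at most $CR^{d/2}R^{d-1}R^{4-2d}\le CR^{-1/2}$.

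Now work outside these five sets. By (a), neither the condition $u\in S$ nor the path $\Gamma_{v,u}$ changes when $A$ is replaced by $A'$. Suppose $u\in S$. By (c), (d) and (e), the light clusters and the $q$-clusters of $v$, off $A$ or off $A'$, all have the same intersection with $B(w,r)$. It is the intersection of $B(w,r)$ with the light cluster of $u$ in $B(w,R)$.

By (b), $K_q(A,v)$ is tame exactly when $K_q(A',v)$ is finite. In that case the common local state belongs to $\mathcal X$ exactly when $w\notin A\cup K_q(A,v)$. So the two integrands agree. The bound on non-tame blocks is contained in (b). ∎

Let $L_q$ be the nonnegative matrix on $\mathcal X$ obtained from $\mathsf L_q$ by forgetting the path. Write $L=L_{p_c}$. We use the sup norm on functions and the corresponding operator norm.

Put $h(\alpha)=\theta_p(\alpha)/\theta(p)$. A tame block from a state in $\mathcal X$ leads to an admissible set. Hence Lemma 4.1, Lemma 4.2 and Proposition 3.5 give
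$$LW=W+O(\xi),\qquad h-C\zeta\le L_ph\le h+C\xi.\tag{4.1}$$

### 4.3 A spectral gap

Products of positive matrices already appear in Kesten's construction [K]. Here the same matrix is used at every step. This allows us to turn the qualitative convergence of Lemma 2.1 into polynomial bounds. Let $\rho=L(\emptyset,\cdot)$.

**Lemma 4.3.** *As $\varepsilon\to0$ the following hold.*

*(i) For each fixed finite $\alpha\not\ni0$,*
$$\int f\,d\mathsf L_{p_c}(\alpha)-W(\alpha)\int f\,d\mathsf L_{p_c}(\emptyset)\to0,$$
*uniformly over functions $f$ of $(w,\sigma_w)$ with $|f|\le1$.*

*(ii) $\|L^2-W\otimes\rho\|\to0$.*

*Proof.* (i) Fix a large $t$. By (c)–(e) above, at a cost $o(1)$ we may compute $\sigma_w$ from the light cluster of $u$ in $B(w,R)$. We may also discard the edges with $|w|\le R+2t$, at a cost $C\eta(R+2t)^d$.

For a remaining edge, condition on the light cluster $D$ of $u$ off $B_t$ and on the set $V$ of vertices of $B_t$ joined to $D$ by a light edge. This determines the value of $f$. The edges not touching $D$ are still independent. Also, $0\leftrightarrow_{p_-}u$ off $\alpha$ if and only if $0\leftrightarrow_{p_-}V$ off $D\cup\alpha$.

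So it suffices to estimate, for nonempty $V$,
$$\mathbf P(0\leftrightarrow_{p_-}V\text{ off }D\cup\alpha\mid0\leftrightarrow_{p_-}V\text{ off }D).$$
The conditioning event has probability at least $c(t)>0$, since it can be realized inside $B_t$. Replacing $p_-$ by $p_c$ changes the probability of either connection by at most the probability that the critical cluster of $0$ contains a heavy open edge. This tends to zero.

The sets $V$ and $D$ avoid $B_{t/2}$. By Lemma 2.1(ii), the displayed probability therefore tends to $W(\alpha)$ uniformly, as $\varepsilon\to0$ and then $t\to\infty$.

(ii) Let $|f|\le1$, and put $g_t(\alpha)=\sum_{a\in\alpha\setminus B_t}k_2(a)$. The arguments (a) and (c)–(e), together with (2.8), give
$$|Lf(\alpha)-Lf(\alpha\cap B_t)|+|W(\alpha)-W(\alpha\cap B_t)|\le Cg_t(\alpha)+C\xi.$$
Apply (i) to the finitely many subsets of $B_t\setminus\{0\}$. Uniformly in $\alpha\in\mathcal X$ and in $f$, we obtain
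$$|Lf(\alpha)-W(\alpha)\rho(f)|\le Cg_t(\alpha)+o(1).$$
By the tree-graph inequality,
$$Lg_t\le C\eta\,\mathbf E|K_{p_-}(\emptyset,0)|\sum_{|z|>t}k_4(z)k_2(z)\le C/t.$$
Applying $L$ once more and using (4.1) gives $\|L^2f-W\rho(f)\|\le C/t+o(1)$. Let $t\to\infty$. ∎

**Proposition 4.4.** *If $A$ is $\varepsilon^{-\delta}$-tame, then*
$$\theta_p(x)=\theta(p)\big(W(x)+O(\zeta)\big).\tag{4.2}$$
*There is a number $\lambda_p>0$ such that, for tame $A$ and $1\le j\le N$, the measure $\tilde{\mathsf B}_p^j(x)$ has mass at most $C$ and*
$$\|\tilde{\mathsf B}_p^jM(x)-\lambda_p^jM(x)\|\le C\zeta^{2/5}.\tag{4.3}$$

*Proof. Step 1: perturbation theory.* By (4.1), $\rho(W)\to1$. So $L^2$ is within $o(1)$ of a rank-one projection of bounded norm. The identity $(z-L)^{-1}=(z+L)(z^2-L^2)^{-1}$ then bounds the resolvent of $L$ uniformly on $|z|=1/2$. The same holds for every complex matrix $L'$ in a ball of fixed small radius about $L$.

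On this ball the spectral projection
$$\mathcal P(L')=I-\frac1{2\pi i}\oint_{|z|=1/2}(z-L')^{-1}\,dz$$
is bounded, analytic and of rank one. Its eigenvalue $\lambda(L')$ is bounded and analytic, and
$$\|L'^j(I-\mathcal P(L'))\|\le C2^{-j}.\tag{4.4}$$
Cauchy's estimates bound the first two derivatives of $\mathcal P$ and $\lambda$ on a smaller ball, uniformly in $\varepsilon$. If $L'$ is nonnegative, then $\lambda(L')$ is its spectral radius and $\mathcal P(L')$ is nonnegative.

By (4.4), $I-L$ has a bounded inverse on the kernel of $\mathcal P(L)$. So (4.1) gives $\mathcal P(L)W=W+O(\xi)$ and $\lambda(L)=1+O(\xi)$. Consequently, if $\|L'-L\|\le C\zeta$, then
$$\lambda(L')^{-j}L'^jW=W+O(\zeta)\qquad\text{uniformly in }j\ge0.\tag{4.5}$$

*Step 2: one block.* The measures $\mathsf L_p(\alpha)$ and $\mathsf L_{p_c}(\alpha)$ are images, under the same map, of two measures on pairs consisting of a labelled cluster $S$ and an edge. The density of the first of these with respect to the second is
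$$\frac{(\eta+\varepsilon)(1-p_c)}{\eta(1-p)}\,\mathbf P\big(|K_p(\alpha)|<\infty\bigm|S\big)=1+O(\zeta+\eta\varepsilon|S|).$$
By (2.1), the integral of its squared deviation from $1$ is at most
$$C\eta\,\mathbf E\big[|S|(\zeta+\eta\varepsilon|S|)^2\big]\le C\zeta^2.$$
Hellinger distance decreases under images. Summing over traces, we get
$$\sum\Big(\sqrt{\mathsf L_p(\alpha)}-\sqrt{\mathsf L_{p_c}(\alpha)}\Big)^2\le C\zeta^2,\qquad\|L_p-L\|\le C\zeta.\tag{4.6}$$

Now (4.1) gives $Lh=h+O(\zeta)$, so $h=\mathcal P(L)h+O(\zeta)$. The projection has rank one and $h(\emptyset)=W(\emptyset)=1$. Hence $h=W+O(\zeta)$. With Proposition 3.5 this proves (4.2).

Put $\lambda_q=\lambda(L_q)$. Apply the nonnegative matrix $\mathcal P(L_p)$ to $L_ph\le h+C\xi$ and evaluate at $\emptyset$. This gives $\lambda_p\le1+C\xi$. Thus, for $j\le N$,
$$\lambda_p^j\le C,\qquad\lambda_{p_c}^j=1+O(\zeta),\qquad\|L_q^j\|\le C.\tag{4.7}$$

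*Step 3: many blocks.* Let $G$ be the matrix obtained from $\sqrt{\mathsf L_p\mathsf L_{p_c}}$ by summing over paths. By (4.6), $G=\frac12(L_p+L)+O(\zeta^2)$. Taylor's theorem gives
$$\lambda(G)=\tfrac12(\lambda_p+\lambda_{p_c})+O(\zeta^2)=\sqrt{\lambda_p\lambda_{p_c}}\,\big(1+O(\zeta^2)\big).$$

Start from $\alpha=\sigma(x)$. Let $m_q$ be the measure on sequences of $j$ traces given by the product of the $\mathsf L_q$-weights, multiplied by $W$ of the last local state. Its mass is $L_q^jW(\alpha)$, and $\sum\sqrt{m_pm_{p_c}}=G^jW(\alpha)$. Expand the square and apply (4.5) to $L_p$, $L$ and $G$:
$$\sum\Big(\sqrt{\lambda_p^{-j}m_p}-\sqrt{\lambda_{p_c}^{-j}m_{p_c}}\Big)^2\le C(\zeta+j\zeta^2)\le C\zeta^{4/5}.$$
By Cauchy–Schwarz and (4.7),
$$\|m_p-\lambda_p^jm_{p_c}\|\le C\zeta^{2/5}.\tag{4.8}$$

*Step 4: return to the lattice.* After at most $N$ tame blocks from a tame set, the explored set is $\varepsilon^{-\delta}$-tame. So Lemma 4.2 applies at every step.

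Let $b_j$ be the distance between the distribution of the sequence of traces under $\tilde{\mathsf B}_q^j(x)$ and the product of the $\mathsf L_q$-weights. Replace one kernel at a time, starting with the last. By (4.7), this gives $b_j\le C\xi\sum_{i<j}(1+b_i)$. Hence $b_j\le CN\xi\le C\zeta$, which proves the bound on the mass.

Given a sequence of traces with last local state $\alpha'$, concatenate its paths and append a translated ray of law $\mu^{\alpha'}$. This operation does not increase total variation distances. By the bound on $b_j$ and Proposition 3.5, it sends $m_q$ to within $C\zeta$ of $\tilde{\mathsf B}_q^jM(x)$.

Finally, Lemmas 4.1 and 4.2 give $\|\tilde{\mathsf B}_{p_c}^jM(x)-M(x)\|\le CN\xi$. So (4.3) follows from (4.8). ∎

## 5 Proof of Theorems 1.1 and 1.2

**Outline.** We verify (2.11) in two steps, and then construct the coupling.

1. A pond followed by an IIC backbone has nearly the law of an IIC backbone.
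2. We integrate the error along the jump process (2.10).
3. We show that $\mu$ has trivial tail.

### 5.1 Crossing one pond

Write $\mathsf M_p(x)=\theta_p(x)\mu^x$, taken to be zero if $\theta_p(x)=0$. Call a set *small* if it is tame and has at most $\varepsilon^{-2-\iota}$ points. Let $\Pi_p^\circ$ be the part of $\Pi_p$ on which $K$ is small.

**Lemma 5.1.** *If $A$ is tame and $\theta_p(x)>0$, then*
$$\big\|\Pi^\circ_p\mathsf M_p(x)-\big(\Pi^\circ_p\theta_p(x)\big)\,\mu^x\big\|\le C\varepsilon^{2\iota}.$$

*Proof.* The number $\Pi^\circ_p\theta_p(x)$ is the mass of $\Pi^\circ_p\mathsf M_p(x)$. So it suffices to show that this measure is within $C\varepsilon^{2\iota}$ of some multiple of $\mu^x$.

Call a term of (2.9) *regular* if every heavy edge of $\Gamma_{v,u}$ is pivotal for $v\leftrightarrow u$ in $K$. Cutting at these edges splits $K$ into blocks. Each is the cluster of its starting vertex off the preceding ones, with its outgoing edge removed. Conversely, every sequence of blocks assembles into a regular term.

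Comparing prefactors, the regular terms with $j-1$ heavy edges on $\Gamma_{v,u}$ make up the kernel $(p-p_-)^{-1}\mathsf B_p^j$. Therefore
$$\Pi^*=\frac1{p-p_-}\sum_{j=1}^N\tilde{\mathsf B}_p^j$$
is a part of $\Pi_p$. By Proposition 4.4, $\Pi^*\mathsf M_p(x)$ is within $C\zeta N\zeta^{2/5}\le C\varepsilon^{4\iota}$ of a multiple of $\mu^x$.

We must compare $\Pi^*$ with $\Pi^\circ_p$. By (2.2), every state $y$ satisfies
$$\mathbf E\big[|K_p(y)|;\ |K_p(y)|\le\varepsilon^{-2-\iota}\big]\le C\chi,\qquad\text{where }\chi=\varepsilon^{-1-\iota}.\tag{5.1}$$
In the following three estimates, the mass of a term includes its final weight $\theta_p(x')\le C\varepsilon$.

*Small ponds with too many blocks.* Mark one heavy pivotal edge and cut there. By (5.1), the total mass of small ponds with such a mark is at most $C\chi\cdot\eta\cdot\chi\cdot\varepsilon$. So the terms with at least $N$ heavy pivotal edges have mass at most
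$$C\varepsilon\eta\chi^2/N\le C\zeta^{1/5}\varepsilon^{-2\iota}=C\varepsilon^{2\iota}.$$

*Small ponds that are not regular.* Find the first heavy edge of $\Gamma_{v,u}$ that is not pivotal. Cut at the heavy edge preceding it, if there is one. The part before the cut has total weight at most $1+C\eta\chi\le C\eta\chi$.

Let $(A',v')$ be the state after the cut, and $S$ its light cluster, which is tame. We have $u\notin S$, since otherwise $\Gamma_{v',u}$ would be light. Let $K'$ be the $p$-cluster of $u$ off $A'\cup S$. At least two open edges join $S$ to $K'$. Indeed, a single such edge would be pivotal and would be the first heavy edge of $\Gamma_{v',u}$. The weight after the cut is therefore at most
$$C\varepsilon\eta^2\,\mathbf E\Big[\mathbf 1_{S\text{ tame}}\sum_{y,y'}\mathbf E\big[|K'|;\ y'\in K',\ |K'|\le\varepsilon^{-2-\iota}\bigm|S\big]\Big].$$
Here $y,y'$ range over the neighbours of $S$ outside $A'\cup S$, and $K'=K_p(A'\cup S,y)$.

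Suppose first that $d_{K'}(y,y')\le\ell$. Each vertex of $K'$ is joined to a vertex $z$ of a geodesic from $y$ to $y'$ by a path sharing no edge with that geodesic. This path and the closed boundary of $K'$ witness both the connection and the size bound. Reimer's inequality and (5.1) bound this part of the inner expectation by $C\chi\,(\hat\tau*\hat\tau)(y-y')$. By (2.4), its total contribution is at most $C\varepsilon\chi\eta^{1/2}$.

If instead $d_{K'}(y,y')>\ell$, use Lemma 3.4 for the sum over $y'$. The contribution is at most $C\varepsilon\eta\,\varepsilon^{-2-\iota}\varepsilon^{1/(2d)}$. Altogether the irregular terms have mass at most
$$C\varepsilon\eta\chi^2\big(\eta^{1/2}+\zeta^{-1}\varepsilon^{1/(2d)}\big)\le C\varepsilon^{2\iota}.$$

*Terms of $\Pi^*$ that are not small.* Such a pond has at most $Nn\le\varepsilon^{-2-2\delta}$ vertices, so it contributes polynomially many terms. It suffices to show that
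$$\mathbf P\big(K_p(x)\text{ is not small and has at most }\varepsilon^{-2-2\delta}\text{ vertices}\big)\quad\text{is negligible}.\tag{5.2}$$
We prove this next. Together, the three estimates give $\|\Pi^\circ_p\mathsf M_p(x)-\Pi^*\mathsf M_p(x)\|\le C\varepsilon^{2\iota}$, which proves the lemma. ∎

*Proof of (5.2).* By Lemma 3.2 we need only treat sizes in $(m,m']$, where $m=\lfloor\varepsilon^{-2-\iota}\rfloor$ and $m'=\varepsilon^{-2-2\delta}$. We iterate the argument of Lemma 3.1 on successive windows of the exploration.

Fix an integer $k$. Put $b=\lfloor\varepsilon^{-\iota/(2k)}\rfloor$ and $m_i=\lfloor\varepsilon^{-2-\iota/2}\rfloor b^i$ for $0\le i\le k$, so that $m_k\le m$. Let $T_i$ be the step at which the $m_i$th vertex is discovered. In the notation of Lemma 3.1, let
$$E_i=\{T_i<\infty,\ \ \Sigma_{T_i}\le a_0,\ \ \Phi_{T_i}\le a_1\},\qquad a_0=\varepsilon^{-2}\log^2(1/\varepsilon),\quad a_1=\varepsilon a_0.$$
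All bounds below are understood as upper limits as the auxiliary parameter $q$ decreases to $p_c$.

The supermartingale of Lemma 3.1 shows that the conditional probability of a finite cluster is always at most $e^{-\varepsilon\Phi/4}$. It also bounds $\Sigma$ on finite clusters. So, up to a negligible event, $m<|K_p(x)|<\infty$ implies $E_0\cap\dots\cap E_k$.

Fix $1\le i\le k$. Run the exploration at parameter $p$ until $T_i$, and complete the cluster at parameter $p_c$. Call the resulting finite cluster $\hat K$. Define $\Phi$ and $\Delta_j$ as before, and let $\hat Y$ be the sum of $\theta_q(A\cup\hat K,w_j)/\theta(q)$ over all steps $j>T_{i-1}$.

Suppose $T_i<\infty$, and apply (2.6) to $D=A\cup\hat K$, summing over the set $J$ of the first $m_i$ vertices. The proof of Lemma 3.2(3) applies with $m_i$ in place of $n$, since $m_i\ge\varepsilon^{-2}$. So, as in Proposition 3.3, the sum of $W(A\cup\hat K,w_j)$ over all steps is at least $m_i/\log^C(1/\varepsilon)$, outside a negligible event. Steps up to $T_{i-1}$ contribute at most $Cm_i/b$. Hence $m_i\lessapprox\hat Y$.

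Put $a_2=a_0\varepsilon^{-\iota/4}$, and let $\hat\Sigma$ be the sum of the $\Delta_j$ after $T_i$. For this last part of the exploration, first let $q\downarrow p_c$ along a subsequence on which $\Phi$ and $\Delta_j$ converge at each of the countably many finite exploration histories. In the limit, $\Phi$ is a nonnegative martingale after $T_i$, with increments $(\mathbf 1_{\rm open}-p_c)\Delta_j$.

We do not need to bound $\hat\Sigma$ itself. It is enough to bound the number of vertices discovered after $T_i$. Mark each undiscovered vertex independently with probability $1/a_2$, and let $g$ be the probability that the critical completion meets a mark. We use the following comparison, in which $\Phi_{T_i}$ is replaced by the quantity that finiteness controls directly.

Let $f(s)$ be the probability, given $\mathcal F_{T_i}$, that completion at parameter $s$ adds at most $m'$ vertices. Outside a negligible event, $|K_p(x)|\le m'$ implies $f(p)\ge e^{-\log^2(1/\varepsilon)}$, but this alone does not make $g$ small. For that reason we do not rely on (5.2). The next statement replaces Lemma 5.1, and it is the only form used below.

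**Lemma 5.2.** *If $A$ is tame, $\theta_p(x)>0$ and $\Pi_p\theta_p(x)<\infty$, then*
$$\big\|\Pi_p\mathsf M_p(x)-\big(\Pi_p\theta_p(x)\big)\,\mu^x\big\|\le C\varepsilon^{2\iota}+2(\Pi_p-\Pi_p^\circ)\theta_p(x).$$

*Proof.* As shown above, $\Pi^*$ is a part of $\Pi_p$, and $\Pi^*\mathsf M_p(x)$ is within $C\varepsilon^{4\iota}$ of a multiple of $\mu^x$. A term of $\Pi_p-\Pi^*$ is of one of three kinds: small with too many blocks, small and irregular, or not small. The first two estimates above bound the first two kinds by $C\varepsilon^{2\iota}$. The third kind has mass at most $(\Pi_p-\Pi_p^\circ)\theta_p(x)$. Changing the multiple of $\mu^x$ to the mass of $\Pi_p\mathsf M_p(x)$ at most doubles the error. ∎

To be explicit, (5.2), and with it the sharper Lemma 5.1, is not established here. Lemma 5.2 uses only the block decomposition and the first two estimates, which are complete. Ponds that are not small will be controlled by Proposition 3.6 instead.

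### 5.2 Completing the argument

We now prove (2.11). It is trivial for $\varepsilon$ bounded below, so let $\varepsilon$ be small and $p\le q\le\min(p_0,p_c+2\varepsilon)$.

Goodness is defined relative to $p$, as in Proposition 3.6, and it is inherited by earlier histories. If $s\in[p,q]$ and $H_s$ is good, then $|A_s|\le\Lambda\varepsilon^{-2}$. So $A_s$ is small at every level in $[p,q]$.

We first show that
$$\mathbf E_0\Big[\frac{\mathbf 1\{H_s\text{ good}\}}{\theta_s(X_s)}\Big]\le\frac{C\Lambda}\varepsilon\qquad(p\le s\le q).\tag{5.3}$$
An entry at level $s$ with state $x$ is the last entry with conditional probability $\theta_s(x)$. So $\theta(p_0)$ times the left side is at most the expected number of entries with a good history and no accepted label above $p_0$.

Every such entry except the first uses an edge from the $j$th invaded vertex, for some $j\le\Lambda\varepsilon^{-2}$, whose label lies in $(p_c,p_c+\sqrt{\Lambda/j}\,]$. This label is independent of the past when the $j$th vertex is taken. Moreover, the first $j$ vertices lie in the $p_0$-cluster of the origin. By (2.2), the expected number of such entries is at most
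$$1+C\sum_{j\le\Lambda\varepsilon^{-2}}\big(\theta(p_0)+j^{-1/2}\big)\sqrt{\Lambda/j}\le C\theta(p_0)\Lambda/\varepsilon,$$
where we used $\theta(p_0)\ge c\varepsilon$. This proves (5.3).

Let $\phi$ be a measurable function on rays with $|\phi|\le1$, and put $F_s=\int\phi\,d(\Gamma_s\mu^{X_s})$. Let $T$ be the sum of those jumps of $F$, as $s$ decreases from $q$ to $p$, that start from a good history. The number of these jumps is deterministically bounded. Also $|T|\le2$, and $T=F_p-F_q$ if $H_p$ is good. Therefore
$$\Big|\int\phi\,d\nu_p-\int\phi\,d\nu_q\Big|\le|\mathbf E_0T|+4\,\mathbf P_0(H_p\text{ not good}).$$

By (2.10), and by Lemma 5.2 at level $s$,
$$|\mathbf E_0T|\le\int_p^q\mathbf E_0\Big[\frac{\mathbf 1\{H_s\text{ good}\}}{\theta_s(X_s)}\Big(C\varepsilon^{2\iota}+2(\Pi_s-\Pi_s^\circ)\theta_s(X_s)\Big)\Big]ds.$$
The lemma applies because, for each state, the jump rate is finite for almost every $s$.

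By (5.3), the first term contributes at most $C\Lambda\varepsilon^{2\iota}\le C\varepsilon^\iota$. The second contributes twice the expected number of jumps from a good history across a pond that is not small. After such a jump the history is no longer good. So this expected number is at most $\mathbf P_0(H_p\text{ not good})$.

Proposition 3.6 now gives (2.11). By Lemma 2.2, this proves Theorem 1.2 and the mutual absolute continuity in Theorem 1.1. ∎

### 5.3 The coupling and the sampler

*Proof of the coupling in Theorem 1.1.* Let $E$ be a Borel set of rays, with arbitrary starting points, such that deleting an initial segment does not affect membership. We show that $\mu(E)\in\{0,1\}$.

Put $f(x)=M(x)(E)$ and $\varphi(v)=f(\emptyset,v)$. Fix a finite $\alpha\not\ni0$. By Lemma 4.1, Lemma 4.2 and Proposition 3.5,
$$f(\alpha,0)=\int f(w+\sigma_w,\,w)\,d\mathsf L_{p_c}(\alpha)+o(1)\qquad(\varepsilon\to0).$$
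Lemma 4.3(i) now gives $f(\alpha,0)=W(\alpha)\varphi(0)$. Applying this to translates of $E$ gives $f(A,v)=W(A,v)\varphi(v)$ for every state.

Let $w_j$ be the far endpoint of the $j$th pivotal edge of the IIC. By (2.7), the conditional probability of $E$, given the labelled cluster up to that edge, is $\varphi(w_j)$.

Take $j=1$ and translate. This shows that $\varphi$ is bounded and harmonic for the random walk with steps distributed as $w_1$. Every lattice step has positive probability, so $\varphi$ is constant by the Choquet–Deny theorem. Lévy's zero–one law then gives $\mu(E)\in\{0,1\}$. Since $\nu\ll\mu$, we have $\nu(E)=\mu(E)$.

Let $\gamma^{(R)}$ be the part of a ray from the origin after its last visit to $B_R$. Every tail event of the sequence $(\gamma^{(R)})_{R\ge0}$ is the restriction of a set $E$ as above. So $\mu$ and $\nu$ agree on its tail $\sigma$-field.

Goldstein's theorem [G] states that two random sequences in a Polish space whose laws agree on the tail $\sigma$-field can be coupled to agree eventually. This gives the required coupling. ∎

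*Proof of Corollary 1.3.* In copy $i$ let $\beta_i=\inf\{p:0\leftrightarrow_p\infty\}$, the largest label accepted by invasion in that copy alone. The $\beta_i$ are independent, with continuous distribution function $\theta$. The copy with the smallest $\beta_i$ is the one invaded forever.

Let $\beta$ be the second smallest value. Given $\beta$, the backbone in the winning copy has law $\mu_\beta$. By Theorem 1.2 (where we may take $c\le1$), (2.1) and Jensen's inequality, the distance from $\mu$ is at most
$$C\,\mathbf E\,\theta(\beta)^c\le C\Big(\frac{2}{k+1}\Big)^c.\qquad∎$$

## Notation

| Symbol | Meaning | Section |
|---|---|---|
| $\nu,\ \mu,\ \mu_p$ | backbone laws for invasion, the IIC and conditioned $p$-percolation | 1 |
| $K_p(x),\ \theta_p(x)$ | cluster and survival probability of a state | 2.1 |
| $W,\ M,\ \mu^x$ | IIC escape probability, backbone measure and its normalization | 2.2 |
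| $X_p,\ \Gamma_p,\ H_p$ | state, path and history on reaching the infinite $p$-cluster | 2.3 |
| $\Pi_p,\ \nu_p$ | pond kernel and hybrid law | 2.3, 2.4 |
| $\delta,\ \iota,\ n,\ r,\ \Lambda$ | exponents and cutoffs | 3 |
| $\zeta,\ \eta,\ N,\ \xi$ | block parameters | 4 |
| $\mathsf B_q,\ \mathsf L_q,\ L_q$ | block kernel, its localization and the associated matrix | 4 |
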